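\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dfn}[1]{\textbf{\textit{#1}}}
\def\endofproof{\nobreak\hfill $\blacksquare$\par\medskip}
\newcommand{\dom}[1]{\mathrm{D}(#1)}
\newcommand{\freeprod}{\mathop{*}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FI}{$\mathcal{FI}$}
\newcommand{\MFI}{$\mathcal{MFI}$}

\begin{document}

\title{Free products, Cuts and Bass-Serre Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alvarez and Gaboriau proved that when a probability measure preserving equivalence relation is a free product of aperiodic freely indecomposable factors and a treeable relation, those factors are unique up to countable slicing and stable orbit equivalence. We give a short proof of their theorem, with the same hypotheses and the same conclusion. It needs no theorem of Kurosh type, and the only result it quotes is the Feldman-Moore theorem. The main point is that a class of a freely indecomposable subrelation has only finitely many points on one side of each edge of the Bass-Serre tree. From this we obtain a canonical bijection between the classes of the factors in any two such decompositions.
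\end{abstract}

\section{Introduction}

A freely indecomposable subgroup of a free product fixes a vertex of the Bass-Serre tree, unless it is infinite cyclic \cite{Ser77}. This is all one needs to prove that the indecomposable factors of a free product are unique. Kurosh's theorem contains this fact, but it says much more, since it describes every subgroup.

Free products of probability measure preserving (p.m.p.) equivalence relations were defined by Gaboriau \cite{Gab00}. Alvarez and Gaboriau \cite{AG12} found the appropriate notion of a \dfn{freely indecomposable} (\FI) relation, and proved that free product decompositions into such relations are essentially unique, even under stable orbit equivalence (SOE). The aim of this note is to give an elementary proof of that result, \cite[Th.~5.1]{AG12}, which is restated as Theorem~\ref{th:main} below. For actions of countable groups
\[
G=\freeprod_{p\in P}\Gamma_p*\Gamma_0
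\qquad\text{and}\qquad
G'=\freeprod_{p'\in P'}\Gamma'_{p'}*\Gamma'_0,
\]
in which $\Gamma_p$ and $\Gamma'_{p'}$ are infinite for $p\in P$ and $p'\in P'$, it takes the following form.

\begin{corollary}[{\cite[Th.~1.1 and 1.8]{AG12}}]\label{cor:SOE}
Let $\alpha$ and $\alpha'$ be SOE free p.m.p.\ actions of $G$ and $G'$. Suppose that $\alpha|\Gamma_0$ and $\alpha'|\Gamma'_0$ are treeable, and that all the restrictions $\alpha|\Gamma_p$ and $\alpha'|\Gamma'_{p'}$ are {\FI}. Then each of the latter can be cut into countably many non-null invariant pieces, in such a way that the pieces coming from $\alpha$ correspond bijectively to those coming from $\alpha'$, and corresponding pieces are SOE. If these restrictions are ergodic, the correspondence is a bijection $P\to P'$.
\end{corollary}

A group is \dfn{measurably freely indecomposable} (\MFI) when each of its free p.m.p.\ actions is {\FI}. Non-amenable groups with vanishing first $\ell^2$-Betti number are examples, by a separate result \cite[Cor.~4.20]{AG12} that we neither use nor reprove. The consequence for measure equivalence (ME) is this.

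\begin{corollary}[{\cite[Th.~1.5]{AG12}}]\label{cor:ME}
Suppose that the groups $\Gamma_p$ and $\Gamma'_{p'}$ are {\MFI}, and that $\Gamma_0$ and $\Gamma'_0$ are ME to free groups, possibly trivial. If $G$ and $G'$ are ME, then every $\Gamma_p$ is ME to some $\Gamma'_{p'}$, and every $\Gamma'_{p'}$ is ME to some $\Gamma_p$.
\end{corollary}

Ioana, Peterson and Popa \cite{IPP08} and Chifan and Houdayer \cite{CH10} reached conclusions of this kind through von Neumann algebras, for particular classes of groups and for ergodic factors. To our knowledge, the only proof of the full statement so far is the one in \cite{AG12}. It applies two Kurosh theorems, one for subrelations and one for restrictions, which Alvarez \cite{Alv10} derives from his theory of graphs of relations and desingularizations of actions on fields of trees. It also uses the treeability of subrelations of treeable relations, the hyperfiniteness of $\mathbb Z$-actions, and the stability of {\FI} under restriction.

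We need none of these results. Each class of a free product carries a Bass-Serre tree, and we simply look at how a class of a subrelation sits in that tree.

\begin{theorem}[see Th.~\ref{th:centre}]
Let $\EE$ be an aperiodic {\FI} subrelation of a p.m.p.\ free product. For almost every $\EE$-class $C$, the Bass-Serre tree has exactly one vertex whose removal leaves only finitely many points of $C$ in each component.
\end{theorem}

We call this vertex the centre of $C$. Given two decompositions, taking centres maps the classes of the factors on one side bijectively to those on the other. The slices are defined once, at the very end, from this bijection. Our argument does not recover the Kurosh theorems of \cite{Alv10}, which apply to all subrelations and need no measure.

Several of the ideas have earlier sources. Splitting a relation along a sparse family of cuts goes back to Ghys's analogue of Stallings' theorem on ends \cite{Ghy95}. Tserunyan \cite[Th.~4.1]{Tse20} gave a Borel version by means of nested cuts and structure trees; see also \cite{CPTT25,Pic26}. The theorems of Ghys and Tserunyan concern the ends of the classes themselves, whereas our classes are scattered subsets of a larger tree. Proposition~\ref{prop:cut} adapts their idea to this situation, in which the cuts are nested from the start. Invariant vertices of trees have been a standard tool in the subject since Adams and Spatzier \cite{AS90}; see for instance \cite{Kid11}. Our treatment of an invariant end is a variant of the familiar argument for hyperfiniteness \cite{Ada90,JKL02}. Finally, going from one decomposition to the other and back is the classical argument for groups, which \cite{AG12} follows too.

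Sections~\ref{sec:free} and~\ref{sec:FI} contain the definitions and three short lemmas. The rigidity theorem is stated in Section~\ref{sec:main}, and the remaining proofs are in Section~\ref{sec:proofs}.

\section{Free Product Decompositions}\label{sec:free}

\subsection{Generalities}

We regard standard Borel spaces as Borel subsets of $\mathbb R$, so that they are linearly ordered. Countable sets may be finite. A \dfn{relation} $\RR$ is a Borel equivalence relation with countable classes on a Borel set $\dom\RR$, its domain. It is \dfn{aperiodic} if all its classes are infinite. We write $\RR x$ for the class of $x$, and $[[\RR]]$ for the set of Borel partial bijections with graph in $\RR$.

Every relation below \dfn{preserves a finite measure} $\mu$, meaning that the elements of $[[\RR]]$ do. The saturation of a null set is then null, and we discard invariant null sets freely. A \dfn{complete section} is a Borel subset of the domain meeting every class. A \dfn{stable orbit equivalence} from $\RR$ to $\RR'$ is a Borel bijection $\Theta:V\to V'$ between complete sections that carries $\RR|V$ onto $\RR'|V'$ and multiplies the measure by a constant.

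The Feldman-Moore theorem \cite[Th.~1]{FM77} says that $\RR$ is the union of the graphs of a sequence $(g_n)$ of Borel automorphisms of $\dom\RR$. Hence quantifying over a class preserves Borel conditions, and the first $g_n(x)$ satisfying a Borel condition is a Borel function of $x$.

We use two standard consequences. The first is a case of the mass transport principle, and the second is a version of \cite[Lem.~7.3]{KM04}.

\begin{lemma}\label{lem:finite}
A Borel map $h:A\to\dom\RR$ with graph in $\RR$ is finite-to-one outside an invariant null set.
\end{lemma}
Proof: Partition $A$ into Borel sets $A_n$ with $h=g_n$ on $A_n$. Then
\[
\int \#h^{-1}(y)\,d\mu(y)=\sum_n\mu(g_nA_n)=\mu(A)<\infty .
\]
So the points with infinite preimage form a null set, and we discard its saturation.
\endofproof

\begin{lemma}\label{lem:colour}
The finite sequences of distinct $\RR$-equivalent points have a Borel colouring with countably many colours, such that different sequences of the same colour have no point in common.
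\end{lemma}
Proof: Colour $(x_0,\dots,x_m)$ by the least integers $n_j$ with $g_{n_j}(x_0)=x_j$, together with the first list of pairwise disjoint rational intervals $I_0\ni x_0,\dots,I_m\ni x_m$. If two sequences of the same colour share a point, the intervals force it to have the same position in both. The integers $n_j$ then determine $x_0$, and with it the whole sequence.
\endofproof

\subsection{Free Products and their Forests}

Let $(\RR_i)_{i\in I}$ be a countable family of relations, whose domains may differ. A \dfn{block} is a class of one of the $\RR_i$, labelled by the index $i$. The \dfn{incidence graph} has two kinds of vertices, the \dfn{points} of $\bigcup_i\dom{\RR_i}$ and the blocks, and it joins each block to the points it contains.

The relation $\RR$ generated by the $\RR_i$ is their \dfn{free product} $\freeprod_i\RR_i$ if there is no chain $x_0,x_1,\dots,x_n=x_0$, with $n\geq1$, in which consecutive points are distinct, $(x_{j-1},x_j)\in\RR_{i_j}$, and consecutive indices $i_j$ are distinct \cite[D\'ef.~IV.9]{Gab00}. Such a chain is a closed walk without backtracking in the incidence graph. Thus \emph{the product is free exactly when the incidence graph is a forest}.

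A \dfn{slicing} of a factor replaces it by its restrictions to the parts of a countable invariant Borel partition of its domain. This leaves the incidence graph unchanged, so it gives another free product decomposition of $\RR$.

A relation $\TT$ is \dfn{treeable} if its classes are the components of an acyclic Borel graph, called a treeing. Given a decomposition
\begin{equation}\label{eq:dec}
\RR=\freeprod_{p\in P}\RR_p*\TT
\end{equation}
and a treeing of $\TT$, remove the blocks of $\TT$ from the incidence graph and add the edges of the treeing. This replaces stars by trees on their leaves, so the result is again a forest, with one tree for each $\RR$-class. We call it the \dfn{Bass-Serre forest} $F$ of (\ref{eq:dec}); compare \cite{Alv10}. Its vertices are the points and the blocks of the $\RR_p$, and every edge has a point among its two ends. The \dfn{sides} of an edge are the two components into which its removal cuts its tree.

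To make sense of measurability, we name a block by its index and any one of its points. Equality and adjacency of vertices are Borel conditions on their names. The constructions below quantify only over integers and over finite lists of vertices in a single tree, and the $g_n$ enumerate the names of these vertices. All the sets and maps we define are therefore Borel.

\section{Freely Indecomposable Subrelations}\label{sec:FI}

\begin{definition}[{\cite[Def.~4.1 and 4.5]{AG12}}]\label{def:FI}
A relation $\EE$ is \dfn{freely indecomposable} (\FI) if, for every countable decomposition $\EE=\freeprod_j\EE_j$, there is, up to a null set, a complete section $U$ with an $\EE|U$-invariant Borel partition $U=\coprod_jU_j$ such that $\EE|U_j=\EE_j|U_j$ for all $j$.
\end{definition}

We use the definition only through the next lemma.

\begin{lemma}\label{lem:select}
If $\EE=\freeprod_j\EE_j$ is aperiodic and {\FI}, then one can select, in a Borel way, an infinite block of this decomposition in almost every $\EE$-class.
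\end{lemma}
Proof: For an $\EE$-class $C$, the non-empty set $C\cap U$ lies in a single $U_j$, hence in a single $\EE_j$-class. Select that block. Lemma~\ref{lem:finite}, applied to a Borel map that sends each $x$ into $\EE x\cap U$, shows that $C\cap U$ is infinite for almost every $C$.
\endofproof

In the next two statements, $F$ is the Bass-Serre forest of a decomposition~(\ref{eq:dec}), with no hypothesis on the $\RR_p$, and $\EE\subset\RR$ is an aperiodic {\FI} subrelation, with any domain. Each $\EE$-class $C$ is a set of vertices in one tree of $F$, which we denote by $F_C$.

\begin{proposition}\label{prop:cut}
For almost every $\EE$-class $C$, every edge of $F_C$ has a side that contains only finitely many points of $C$.
\end{proposition}

A \dfn{centre} of $C$ is a vertex $v$ of $F_C$ such that each component of $F_C\setminus\{v\}$ contains only finitely many points of $C$.

\begin{theorem}\label{th:centre}
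Almost every $\EE$-class has exactly one centre, and this centre is a block.
\end{theorem}

The proofs are in Sections~\ref{sec:cut} and~\ref{sec:centre}.

\section{Bass-Serre Rigidity}\label{sec:main}

In the proof for groups, a factor of the first decomposition fixes a vertex of the second tree, and the stabilizer of that vertex fixes a vertex of the first tree. One must come back to the starting vertex, because otherwise the factor would fix an edge. For relations, centres replace fixed vertices, and Lemma~\ref{lem:finite} replaces the triviality of edge stabilizers.

\begin{theorem}[{Alvarez-Gaboriau \cite[Th.~5.1]{AG12}}]\label{th:main}
Let $\Theta:V\to V'$ be a stable orbit equivalence between p.m.p.\ relations
\[
\RR=\freeprod_{p\in P}\RR_p*\TT
\qquad\text{and}\qquad
\RR'=\freeprod_{p'\in P'}\RR'_{p'}*\TT' .
\]
Suppose that $\TT$ and $\TT'$ are treeable, and that all the $\RR_p$ and $\RR'_{p'}$ are aperiodic on their domains and {\FI}. Then there are slicings of these factors, given by countable invariant partitions
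\[
\dom{\RR_p}=\coprod_{k\in K(p)}X_k,
\qquad
\dom{\RR'_{p'}}=\coprod_{k'\in K'(p')}X'_{k'},
\]
and a bijection $\theta:\coprod_pK(p)\to\coprod_{p'}K'(p')$ with the following property. Whenever $k\in K(p)$ and $\theta(k)\in K'(p')$, there is a stable orbit equivalence from $\RR_p|X_k$ to $\RR'_{p'}|X'_{\theta(k)}$ of the form $f'\Theta f$, with $f\in[[\RR]]$ and $f'\in[[\RR']]$.
\end{theorem}

No ergodicity is assumed, and $P$ and $P'$ may be infinite. The proof is in Section~\ref{sec:rigidity}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:cut}}\label{sec:cut}

a) \emph{We reduce to a sparse family of edges.}
For $(a,b)\in\EE$ with $a\neq b$, let $[a,b]$ be the geodesic from $a$ to $b$ in $F$. Give it the colour of the sequence of points that it visits (Lemma~\ref{lem:colour} for $\RR$). Fix a colour $c$ and an integer $m\geq1$. Call the pair $(a,b)$ \dfn{chosen} if $[a,b]$ has colour $c$ and at least $m$ edges, and then let $e(a,b)$ be its $m$-th edge. The geodesics of different chosen pairs have no point in common, and hence no edge in common.

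Say that an edge is \dfn{marked} for the class $C$ if it equals $e(a,b)$ for a chosen pair in $C$. Any edge with points of $C$ on both sides is marked for $C$ for some value of $(c,m)$. There are countably many such values, so it suffices to prove the proposition for the marked edges, with $(c,m)$ fixed.

\medskip
b) \emph{The marked edges split $\EE$.}
Delete from $F_C$ the edges marked for $C$, and call the remaining components the \dfn{regions} of $C$. Collapsing each region to a vertex turns $F_C$ into a tree $T_C$ whose edges are the marked ones. If $(a,b)$ is a chosen pair in $C$, then $e(a,b)$ is the only marked edge on $[a,b]$. So $a$ and $b$ lie in the two regions joined by $e(a,b)$. In particular, every region meets $C$.

Define two subrelations of $\EE$. The classes of $\EE_1$ are the intersections of each $C$ with its regions, and the classes of $\EE_2$ are the chosen pairs $\{a,b\}$. On $C$, their incidence graph is obtained from $T_C$ by subdividing each edge $e(a,b)$ into the path
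\[
(\text{region of }a),\quad a,\quad \{a,b\},\quad b,\quad (\text{region of }b),
\]
and by attaching each remaining point of $C$ to its region as a leaf. This graph is a tree. Therefore $\EE=\EE_1*\EE_2$.

\medskip
c) \emph{One side is finite.}
Lemma~\ref{lem:select} selects an infinite block in almost every $C$. It must be an $\EE_1$-class, so it determines a region $Z_C$. For $x\in C\setminus Z_C$, the shortest path from $x$ to $Z_C$ ends with a marked edge $e(a,b)$. Put $h(x)=a$. The map $h$ has its graph in $\EE$, so by Lemma~\ref{lem:finite} it is finite-to-one on almost every $C$.

Now let $e$ be marked for $C$. The region $Z_C$ lies on one side of $e$. The shortest paths to $Z_C$ from the other side all cross $e$, and they agree from there on. Thus $h$ is constant on the points of $C$ on that other side, and there are only finitely many of them.
\endofproof

\subsection{Proof of Theorem~\ref{th:centre}}\label{sec:centre}

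a) \emph{Uniqueness.}
By Proposition~\ref{prop:cut}, and because $C$ is infinite, exactly one side of each edge of $F_C$ contains all but finitely many points of $C$. Orient the edge towards that side. No vertex has two outgoing edges, since they would point to disjoint sides. The centres are the vertices with no outgoing edge. There is at most one, because the geodesic between two centres would contain a vertex with two outgoing edges.

\medskip
b) \emph{Existence.}
Let $Y$ be the union of the $\EE$-classes without a centre. We shall build a treeing of $\EE|Y$ and deduce that $Y$ is null.

For a class $C\subset Y$, every vertex of $F_C$ has exactly one outgoing edge, so it is the origin of an oriented ray. The rays from adjacent vertices merge, and hence so do any two of these rays. Let $C_v$ be the set of points of $C$ whose ray contains the vertex $v$. This set is finite, because it lies behind the edge leaving $v$. It increases as $v$ moves along a ray, and any two points of $C$ belong to a common $C_v$.

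For each $x\in C$, other than the least element of $C$ if there is one, put
\[
s(x)=\min C_v,
\]
where $v$ is the first vertex on the ray from $x$ such that $\min C_v<x$. We claim that the pairs $\{x,s(x)\}$ are the edges of a tree on $C$. The only neighbour of $x$ smaller than $x$ is $s(x)$. The largest point of a cycle would have two smaller neighbours, so there is no cycle. If $x\in C_w$ and $x\neq\min C_w$, then $v$ comes no later than $w$ on the ray from $x$, so $s(x)\in C_w$. Iterating $s$ therefore leads from any point of the finite set $C_w$ to $\min C_w$, and the graph is connected.

Colour the pairs $(x,s(x))$ by Lemma~\ref{lem:colour}. Those of colour $c$ are disjoint, so they are the classes of a relation $\mathcal M_c$. By the claim,
\[
\EE=\bigl(\EE|(\dom\EE\setminus Y)\bigr)*\bigl(\freeprod_c\mathcal M_c\bigr).
\]
This decomposition has no infinite block in $Y$, so $Y$ is null by Lemma~\ref{lem:select}.

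\medskip
c) \emph{The centre is a block.}
On the classes whose centre is a point, the map sending $x$ to the centre of $\EE x$ has its graph in $\RR$ and has infinite fibres. By Lemma~\ref{lem:finite}, these classes form a null set.
\endofproof

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:rigidity}

a) \emph{One relation with two decompositions.}
Take $X=\dom\RR$ and $X'=\dom{\RR'}$ disjoint, and rescale the measure on $X'$ so that $\Theta$ preserves the measure. Let $\QQ$ be the relation on $X\sqcup X'$ whose classes are the sets $\RR x\cup\RR'\Theta(x)$, for $x\in V$. If $(g_i)$ and $(g'_j)$ are Feldman-Moore sequences for $\RR$ and $\RR'$, list the partial bijections $g'_j\Theta g_i$ as $\phi_1,\phi_2,\dots$. The union of their graphs is $\QQ\cap(X\times X')$. In particular, $\QQ$ preserves the finite measure on $X\sqcup X'$.

Choose Borel maps $u:X\sqcup X'\to X$ and $u':X\sqcup X'\to X'$ with graphs in $\QQ$. Enlarge the treeing of $\TT$ by attaching each $x'\in X'$ as a leaf to $u(x')$. Likewise, enlarge the treeing of $\TT'$ by attaching each $x\in X$ to $u'(x)$. Adding leaves to a forest creates no cycle, so the resulting treeable relations $\widetilde\TT$ and $\widetilde\TT'$ satisfy
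\[
\QQ=\freeprod_{p\in P}\RR_p*\widetilde\TT=\freeprod_{p'\in P'}\RR'_{p'}*\widetilde\TT' .
\]
Let $F$ and $F'$ be the Bass-Serre forests of these two decompositions.

\medskip
b) \emph{A bijection between blocks.}
Apply Theorem~\ref{th:centre} to each $\RR_p\subset\QQ$ in the forest $F'$, and to each $\RR'_{p'}\subset\QQ$ in the forest $F$. Outside a $\QQ$-invariant null set, each block $B$ of $F$ has as its centre a block $\Phi(B)$ of $F'$, and each block $B'$ of $F'$ has as its centre a block $\Phi'(B')$ of $F$. A block and its centre lie in the same $\QQ$-class.

If $\Phi'\Phi(B)\neq B$, the geodesic of $F$ from $B$ to $\Phi'\Phi(B)$ starts with an edge from $B$ to one of its points. Send all of $B$ to that point. For each $p$, this defines a map with infinite fibres and graph in $\RR_p$, on the union of such $\RR_p$-classes $B$. By Lemma~\ref{lem:finite}, that union is null. The same argument applies to $\Phi\Phi'$. After discarding another $\QQ$-invariant null set, $\Phi$ is therefore a bijection with inverse $\Phi'$.

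\medskip
c) \emph{The slices.}
Define the \dfn{type} of a block $B$ of $F$ to be $k=(p,p',n)$, where $p$ is the index of $B$, $p'$ is the index of $\Phi(B)$, and $n$ is the least integer such that $\phi_n$ sends some point of $B$ into $\Phi(B)$. Put
\[
X_k=\bigcup_{B\text{ of type }k}B,
\qquad
X'_k=\bigcup_{B\text{ of type }k}\Phi(B).
\]
Let $K(p)$ be the set of types with first entry $p$, and $K'(p')$ the set of types with second entry $p'$. The sets $X_k$, $k\in K(p)$, form an $\RR_p$-invariant partition of $\dom{\RR_p}$. Since $\Phi$ is bijective, the sets $X'_k$, $k\in K'(p')$, form an $\RR'_{p'}$-invariant partition of $\dom{\RR'_{p'}}$. Let $\theta$ be the identity map of the set of types.

For $k=(p,p',n)$, let $U_k$ be the set of $x\in X_k$ such that $\phi_n(x)$ is defined and belongs to $\Phi(\RR_px)$. By the choice of $n$, the sets $U_k$ and $\phi_n(U_k)$ are complete sections of $\RR_p|X_k$ and $\RR'_{p'}|X'_k$. For $x,y\in U_k$, the injectivity of $\Phi$ gives
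\[
(x,y)\in\RR_p
\iff\Phi(\RR_px)=\Phi(\RR_py)
\iff(\phi_n(x),\phi_n(y))\in\RR'_{p'} .
\]
So $\phi_n|U_k$ is a stable orbit equivalence between the two slices, and it has the form $f'\Theta f$. In particular, $X_k$ is null if and only if $X'_k$ is null, and we may drop those types.
\endofproof

\begin{remark}
The proof still works if stable orbit equivalences are only required to preserve the measure class. Indeed, $\QQ$-saturations of null sets are still null, and Lemma~\ref{lem:finite} holds for a map $h$ with graph in $\QQ$ because it holds for $u\circ h$ on $X$ and for $u'\circ h$ on $X'$. The invariance of the measure under $\QQ$ was used in no other way.
\end{remark}

\subsection{Proof of the Corollaries}

These deductions are those of \cite{AG12}, and we include them for completeness.

\medskip\noindent
-- Proof of Corollary~\ref{cor:SOE}. For a free action of a free product, the orbit relation is the free product of the orbit relations of the factors, and infinite factors give aperiodic relations. So Theorem~\ref{th:main} applies. An ergodic factor has exactly one non-null slice.
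\endofproof

\noindent
-- Proof of Corollary~\ref{cor:ME}. We use the standard dictionary between ME and SOE, for which see \cite{Gab05}. Groups with SOE free p.m.p.\ actions are ME. Conversely, the two quotient actions of an ME coupling are SOE when they are free. Finally, a group that is ME to a free group has a treeable free p.m.p.\ action.

Let $G$ act through $G\to\Gamma_0$ on such a treeable $\Gamma_0$-space, and let $Y$ be the product of this space with a free p.m.p.\ $G$-space. Define the $G'$-space $Y'$ in the same way. If $\Omega$ is an ME coupling of $G$ and $G'$, then so is $\Omega\times Y\times Y'$, with $G$ acting trivially on $Y'$ and $G'$ acting trivially on $Y$. Its quotient actions factor onto $Y$ and $Y'$, so they are free, and hence SOE. Their restrictions to $\Gamma_0$ and $\Gamma'_0$ are treeable, because a treeing lifts along a factor map between free actions. By Corollary~\ref{cor:SOE}, each $\Gamma_p$ has a free p.m.p.\ action that is SOE to a free p.m.p.\ action of some $\Gamma'_{p'}$, and the same holds with the two sides exchanged.
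\endofproof

\end{document}
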